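# The exact two-layer diversity-embedding region of MIMO fading channels with intersymbol interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diversity-embedded code carries two messages with different diversity orders. Dusad and Diggavi showed that embedding is asymptotically free on fading ISI channels with one transmit or one receive antenna, and asked for the rate–diversity region of MIMO channels. We determine this region for all numbers of antennas and taps. It is an explicit polygon. The converse holds for arbitrary codes and block lengths, and codes of fixed length $T$ come within $O(1/T)$ of every point. In particular, the diversity–multiplexing tradeoff is successively refinable if and only if one end of the link has a single antenna.

## 1. The problem and previous work

Consider the quasi-static channel

$$y[t]=\sqrt\rho\sum_{l=0}^{\nu}H_l\,x[t-l]+z[t],\qquad t=1,\dots,T.$$

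Here $H_l\in\mathbb C^{M_r\times M_t}$, $x[t]=0$ for $t\le0$, and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The power constraint is $\mathbb E\sum_t\|x[t]\|^2\le T$. Guard intervals count towards $T$. Only the receiver knows the taps $H=(H_0,\dots,H_\nu)$.

We assume that $H$ has a continuous positive density, independent of $\rho$ and bounded by $Ce^{-c\|H\|^2}$ for some $C,c>0$. This covers i.i.d. Rayleigh fading, and also Rician or correlated Gaussian fading with nonsingular covariance.

A code carries independent uniform messages $W_1\in\mathcal W_1$ (high priority) and $W_2\in\mathcal W_2$ (low priority). A pair $(r_1,r_2)\ge0$ is *achievable with diversities* $(d_1,d_2)$ if some family of codes, of lengths $T=T(\rho)$, satisfies

$$\liminf_{\rho\to\infty}\frac{\log|\mathcal W_k|}{T\log\rho}\ge r_k,\qquad \Pr(\hat W_k\ne W_k)\le\rho^{-d_k+o(1)},\qquad k=1,2.$$

Put

$$m=\min(M_t,M_r),\qquad n=\max(M_t,M_r),\qquad q=(\nu+1)n.$$

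The best previous results, stated for Rayleigh fading, are the following.

- **One message.** The optimal tradeoff $d^*(r)$ linearly interpolates the points $(k,(m-k)(q-k))$, $0\le k\le m$. This is due to Zheng and Tse [1] for flat channels, Grokop and Tse [2] for scalar ISI channels, and Medles and Slock [3] for MIMO ISI channels.
- **Two messages, $m=1$.** The tradeoff is *successively refinable*: one can have both $d_1=d^*(r_1)$ and $d_2=d^*(r_1+r_2)$. Diggavi and Tse [4] proved this for flat channels. The main theorem of Dusad and Diggavi [5] proves it for ISI channels, up to a rate factor $(T_s-\nu)/T_s$ for frames of length $T_s$.
- **Several degrees of freedom.** Independent parallel channels are not successively refinable [6]. For MIMO channels, Bhattad, Narayanan and Caire [7] computed the diversities achieved by power-layered superposition, and also studied combinations of superposition with time layering.

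The final section of [5] predicts that MIMO ISI channels are not successively refinable, and poses the characterization of the MIMO rate–diversity tuples as an open problem. I know of no earlier solution, even for the flat $2\times2$ channel.

## 2. Results

Let $w_i=q+m+1-2i$ for $0\le i\le m$. These numbers are positive and decreasing. For $b\in[0,1]^m$ write

$$|b|=\sum_{i=1}^m b_i,\qquad D(b)=\sum_{i=1}^m w_i(1-b_i).$$

For $0\le r\le m$, let $b[r]=(1,\dots,1,r-\lfloor r\rfloor,0,\dots,0)$ have coordinate sum $r$. It minimizes $D$ among vectors with that sum, and $d^*(r)=D(b[r])$. Set $d^*(r)=0$ for $r>m$.

Fix $0<d_2\le d_1\le mq$. Define $R_k\in[0,m)$ and $\mathcal A_k$ by

$$d^*(R_k)=d_k,\qquad \mathcal A_k=\{b\in[0,1]^m:D(b)\le d_k\}.$$

Thus $\min_{\mathcal A_k}|b|=R_k$. Write $R_1=p+\beta$, with $p$ an integer and $0\le\beta<1$. For $0\le\theta\le1$ set

$$\Lambda(\theta)=\min_{b\in\mathcal A_2}\sum_{i=1}^m\big[\theta\min(b_i,\beta)+(b_i-\beta)^+\big],\qquad P_\theta=\big((1-\theta)(p+1)\beta,\ \Lambda(\theta)\big).$$

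**Theorem 1.** The set of pairs achievable with diversities $(d_1,d_2)$ is exactly

$$\boxed{\ \mathcal R=\operatorname{conv}\Big(\{(0,0),(R_1,0)\}\cup\{P_\theta:0\le\theta\le1\}\Big).\ }$$

Moreover, let $C_0=mq+3m(1+(m+1)\nu)$. For every $(r_1,r_2)\in\mathcal R$ and every fixed $T$, the rates $(r_k-C_0/T)^+$ are achievable with diversities $(d_1,d_2)$ and block length $T$.

Computing $\Lambda$ is a fractional knapsack problem. One must collect weight $\sum_iw_ib_i\ge mq-d_2$. Coordinate $i$ offers a piece of length $\beta$ at price $\theta/w_i$ per unit weight, and a piece of length $1-\beta$ at price $1/w_i$. One takes the cheapest pieces first. Their order changes only when $\theta=w_i/w_j$. So $\mathcal R$ is a polygon, and only $\theta=0$ and $\theta=w_i/w_j$ with $1\le j\le i\le m$ are needed.

**Corollary 2.**

1. If $m=1$, then $\mathcal R=\{(r_1,r_2)\ge0:\ r_1\le R_1,\ r_1+r_2\le R_2\}$.
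2. If $R_1$ is a positive integer, then $\mathcal R$ is the time-division triangle $r_1/R_1+r_2/R_2\le1$.
3. Suppose the first message is optimally protected, meaning $r_1=R_1>0$. If $r_1\ge1$, then $r_2=0$ is forced. If $r_1<1$, a rate $r_2>0$ is achievable exactly when
$$d_2\le(1-r_1)\,d^*\!\Big(\frac{r_2}{1-r_1}\Big).$$
4. Suppose $d_2<d_1$. Put $\theta_0=w_{p+2}/w_{p+1}$ if $p\le m-2$, and $\theta_0=0$ if $p=m-1$. The largest $r_1$ compatible with the optimal sum rate $r_1+r_2=R_2$ is $(1-\theta_0)(p+1)\beta$ if $R_2\le p+1$, and is $0$ otherwise.
5. If $m\ge2$, successive refinement fails at every pair with $r_1,r_2>0$ and $r_1+r_2<m$.

Part 1 recovers the successive refinability proved in [5]. Part 5 confirms the prediction made there.

**Example.** For the flat $2\times2$ channel with $(d_1,d_2)=(2,1)$, the vertices of $\mathcal R$ are

$$(0,0),\quad(\tfrac23,0),\quad(\tfrac23,\tfrac19),\quad(\tfrac49,\tfrac59),\quad(0,1).$$

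Superposition with a fixed power ratio $\rho^{-\gamma}$ and successive decoding gives only $r_1\le\gamma$ and $r_2\le(1-4\gamma/3)^+$, by the formula in [7]. At $r_1=4/9$ this is $r_2\le11/27$, whereas the optimum is $15/27$.

**Method.** The converse rests on an exchange inequality for rotation-averaged mutual information (Lemma 4). Isotropy has been used in degrees-of-freedom converses, for example in [8]. Related inequalities between power levels appear in [9], under a bounded-density assumption on the channel coefficients. Here one channel matrix is held for the whole codeword.

Achievability requires a joint tail bound for the minors of all orders of the transfer matrix (Lemma 7). Besides textbook facts, the only external result used in the proofs is a semicontinuity theorem [10], stated in Section 5.

## 3. Another description of the polygon

Inequalities between vectors are coordinatewise. Put $a=b[R_1]$, so that $D(a)=d_1$. A *two-slope function* is a function

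$$\Phi(b)=\sum_{i=1}^m\int_0^{b_i}\varphi(t)\,dt,\qquad \varphi(t)=\begin{cases}s_1,&t<\beta,\\ s_2,&t\ge\beta,\end{cases}\qquad 0\le s_1\le s_2\le1.$$

Associate with it the point

$$Q(\Phi)=\Big(R_1-\Phi(a),\ \min_{\mathcal A_2}\Phi\Big).$$

**Lemma 3.**

(i) Every point of $\mathcal R$ satisfies $r_1\le R_1$ and $r_1+r_2\le R_2$.

(ii) A nonnegative pair lies in $\mathcal R$ if and only if it is $\le Q(\Phi)$ for some two-slope function $\Phi$.

(iii) If $(u,v)\in\mathcal R$ and $0\le c\le u$, then $(u-c,v+c)\in\mathcal R$.

*Proof.* Since $\Phi(a)=s_1(p+1)\beta+s_2p(1-\beta)$, we have

$$Q(\Phi)=(1-s_2)(R_1,0)+s_2P_{s_1/s_2},$$

with the last term omitted when $s_2=0$. So every $Q(\Phi)$ lies in $\mathcal R$, and the points $(R_1,0)$ and $P_\theta$ all have this form.

The vector $b[R_2]$ lies in $\mathcal A_2$ and is $\ge a$. Hence

$$\min_{\mathcal A_2}\Phi\le\Phi(b[R_2])\le\Phi(a)+R_2-R_1.\tag{1}$$

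This proves (i). The convex set $\mathcal R$ contains $(0,0)$, $(R_1,0)$ and $P_1=(0,R_2)$. By (i), it is therefore closed under decreasing coordinates within the nonnegative quadrant. This proves the "if" part of (ii).

Both coordinates of $Q(\Phi)$ are concave in $(s_1,s_2)$. So the pairs dominated by some $Q(\Phi)$ form a convex set, which proves the "only if" part.

For (iii), assume $u>0$. By (i), the point $(1-c/u)(u,v)+(c/u)(0,R_2)$ of $\mathcal R$ dominates $(u-c,v+c)$. ∎

## 4. The converse

Fix a family of codes achieving $(r_1,r_2)$ with diversities $(d_1,d_2)$.

### 4.1 Reduction to a flat channel

We first simulate the ISI channel from a flat channel

$$Y=\sqrt\rho\,GX+Z,\qquad\mathbb E\|X\|_F^2\le(\nu+1)T,\tag{2}$$

where $X$ has $T$ columns and $G$ is $m\times q$ or $q\times m$.

If $M_t>M_r$, take $G=[H_0\ \cdots\ H_\nu]$, and let column $t$ of $X$ stack $x[t],\dots,x[t-\nu]$.

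If $M_t\le M_r$, stack the $H_l$ vertically to form $G$, and let column $t$ of $X$ be $\sqrt{\nu+1}\,x[t]$. From the output blocks $Y_l[t]$, the receiver forms $(\nu+1)^{-1/2}\sum_lY_l[t-l]$, using fresh noise for terms with $t-l\le0$. This reproduces the ISI channel exactly.

In both cases the messages can be decoded from (2) with the original error probabilities.

### 4.2 The information profile of a code

For a positive semidefinite matrix $A$, put

$$Y_A=A^{1/2}X+Z,\qquad\mathcal I(A)=I(X;Y_A\mid W_1).$$

An observation $KX+Z$ has the sufficient statistic $K^*(KX+Z)$, so it is equivalent to $Y_{K^*K}$. In particular, the pair $(Y_A,Y_B)$ with independent noises is equivalent to $Y_{A+B}$. Writing $\mathsf h$ for differential entropy, we obtain

$$\mathcal I(A+B)-\mathcal I(A)=\mathsf h(Y_B\mid Y_A,W_1)-\mathsf h(Z)\ge0.$$

Conditioning reduces entropy, so for positive semidefinite $A,B,B'$,

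$$\mathcal I(A+B+B')+\mathcal I(A)\le\mathcal I(A+B)+\mathcal I(A+B').\tag{3}$$

Let $U$ be a Haar-distributed unitary matrix on the input space of (2), with columns $u_i$. For $b\in[0,\infty)^m$ define

$$A_b(U)=\sum_{i=1}^m\rho^{b_i}u_iu_i^*,\qquad F_\rho(b)=\frac{\mathbb E_U\,\mathcal I(A_b(U))}{T\log\rho}.$$

The Gaussian maximum-entropy bound gives

$$\mathcal I(A_b)\le I(X;Y_{A_b})\le T\sum_i\log\big(1+(\nu+1)\rho^{b_i}\big).\tag{4}$$

Let $e_i$ be the standard basis vectors, and write $\delta_i^hF(b)=F(b+he_i)-F(b)$ for $h>0$.

**Lemma 4.** Along some sequence $\rho\to\infty$, the functions $F_\rho$ converge locally uniformly to a symmetric function $F$ with $F(0)=0$ and the following properties.

- **(F1)** $0\le\delta_i^hF\le h$.
- **(F2)** If $x\le y$ and $x_i=y_i$, then $\delta_i^hF(y)\le\delta_i^hF(x)$.
- **(F3)** If $i\ne j$ and $b_j\le b_i$, then $\delta_j^hF(b+he_i)\le\delta_i^hF(b)$.

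*Proof.* Each $F_\rho$ is nondecreasing, and is symmetric by Haar invariance. Also,

$$\mathcal I(A_b)=\mathsf h\big((u_i^*X+\rho^{-b_i/2}Z_i)_{i\le m}\mid W_1\big)+T|b|\log\rho-mT\log(\pi e).$$

The entropy term is nonincreasing in each $b_i$, because adding independent noise cannot reduce entropy. Thus $F_\rho$ satisfies (F1). By (4), $F_\rho(0)\to0$. The Arzelà–Ascoli theorem now gives a limit $F$.

For (F2), apply (3) with $A=A_x$, $B=A_y-A_x$ and $B'=A_{x+he_i}-A_x$.

For (F3), put $\kappa=\rho^h\ge1$, $v_\pm=\rho^{b_i/2}u_i\pm\rho^{b_j/2}u_j$ and $B_\pm=\kappa v_\pm v_\pm^*$. The cross terms cancel in $B_++B_-$, so

$$A_b+B_++B_-\succeq A_{b+he_i+he_j}.$$

On the plane spanned by $u_i,u_j$, the matrix $A_b+B_\pm$ has diagonal entries $(1+\kappa)\rho^{b_i}$ and $(1+\kappa)\rho^{b_j}$, and determinant $(1+2\kappa)\rho^{b_i+b_j}$. Since $b_j\le b_i$, its larger eigenvalue on this plane lies in $[(1+\kappa)\rho^{b_i},\,4\kappa\rho^{b_i}]$. Its smaller eigenvalue is therefore at most $2\rho^{b_j}$.

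Put $\epsilon=\log_\rho4$. We have shown that there are unitary matrices $V_\pm$, independent of $U$, such that

$$A_b(U)+B_\pm\preceq A_{b+he_i+\epsilon(e_i+e_j)}(UV_\pm).$$

The matrices $UV_\pm$ are again Haar distributed. Averaging (3) and using (F1) gives

$$F_\rho(b+he_i+he_j)+F_\rho(b)\le2F_\rho(b+he_i)+4\epsilon.$$

The error term does not depend on $T$, and the limit is (F3). ∎

**Lemma 5.** We have $r_1\le R_1-F(a)$ and $r_2\le\min_{\mathcal A_2}F$.

*Proof.* Fix $k\in\{1,2\}$ and $1>b_1>\dots>b_m>0$ with $D(b)<d_k$. Let $E$ be the event that the ordered nonzero eigenvalues $\sigma_i$ of $G^*G$ satisfy $\frac12\rho^{b_i-1}\le\sigma_i\le\rho^{b_i-1}$.

Under i.i.d. Rayleigh fading these eigenvalues have the Wishart density, proportional to

$$\prod_i\sigma_i^{q-m}e^{-\sigma_i}\prod_{i<j}(\sigma_i-\sigma_j)^2.$$

Under that law, $\Pr(E)=\rho^{-D(b)+o(1)}$. On $E$ the matrix $G$ is bounded, so its actual density is at least a constant times the Rayleigh density. Hence, under the Rayleigh law conditioned on $E$, the error probability for $W_k$ is at most $\rho^{D(b)-d_k+o(1)}$, which tends to $0$.

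Under this conditional law the eigenvectors are Haar distributed, and $\rho G^*G\preceq A_b(U)$. Fano's inequality and data processing give

$$(1-o(1))\log|\mathcal W_k|\le\log2+\mathbb E_U\,I(W_k;Y_{A_b(U)}).$$

Now

$$I(W_1;Y_A)=I(X;Y_A)-\mathcal I(A),\qquad I(W_2;Y_A)\le I(W_2;Y_A\mid W_1)\le\mathcal I(A).$$

Together with (4), these give $r_1\le|b|-F(b)$ when $k=1$, and $r_2\le F(b)$ when $k=2$.

Since $d_k>0$, the vectors $b$ considered are dense among the nonincreasing vectors of $\mathcal A_k$. Sorting a vector into nonincreasing order preserves $F$ and does not increase $D$. So the inequalities hold throughout $\mathcal A_k$. For $k=1$, take $b=a$. ∎

### 4.3 Replacing the profile by a two-slope function

**Lemma 6.** There is a two-slope function $\Phi'$ such that

$$\Phi'(a)\le F(a),\qquad\min_{\mathcal A_2}F-F(a)\le\min_{\mathcal A_2}\Phi'-\Phi'(a).$$

*Proof.* **Step 1: comparing slopes.** Suppose $x\le y$ and $y_j\le x_i<y_i$. Then $i\ne j$. Let $z$ be $y$ with its $i$th coordinate replaced by $x_i$. For $0<h\le y_i-x_i$, properties (F2), (F3) and (F2) give, in turn,

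$$\delta_j^hF(y)\le\delta_j^hF(z+he_i)\le\delta_i^hF(z)\le\delta_i^hF(x).$$

Thus, whenever both right derivatives exist,

$$\partial_jF(y)\le\partial_iF(x).\tag{5}$$

**Step 2: a bound for $b\ge a$.** For $0<t<a_i$, let

$$f_i(t)=\partial_iF(a_1,\dots,a_{i-1},t,0,\dots,0).$$

By (F1), this exists for almost every $t$ and lies in $[0,1]$. Also $F(a)=\sum_i\int_0^{a_i}f_i$. For $0<s\le1$ define

$$\eta(s)=\inf\{f_i(t):1\le i\le m,\ s\le t<a_i,\ f_i(t)\text{ exists}\},$$

with $\inf\emptyset=1$. The function $\eta$ is nondecreasing, so $\psi(u)=\int_0^u\eta$ is convex. Since $\eta\le f_i$ wherever $f_i$ is defined,

$$\sum_i\psi(a_i)\le F(a).$$

Suppose $y\in[0,1]^m$, $y\ge a$ and $y_j>0$. If $y_j\le t<a_i$, then (5) applies with $x=(a_1,\dots,a_{i-1},t,0,\dots,0)$. Hence $\partial_jF(y)\le\eta(y_j)$ wherever the derivative exists. Raising the coordinates one at a time gives

$$F(b)-F(a)\le\sum_j\big(\psi(b_j)-\psi(a_j)\big)\qquad(a\le b\le\mathbf1).$$

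Replace $\psi$ by its linear interpolation at $0,\beta,1$. By convexity, this does not decrease $\psi$, and it preserves every $\psi(a_j)$. The interpolation has slopes $0\le s_1\le s_2\le1$, where we take $s_1=0$ if $\beta=0$. The resulting two-slope function satisfies

$$\Phi(a)\le F(a),\qquad F(b)-F(a)\le\Phi(b)-\Phi(a)\quad(a\le b\le\mathbf1).\tag{6}$$

**Step 3: removing the restriction $b\ge a$.** For $b\in[0,1]^m$, membership in $\mathcal A_2$ means $\sum_iw_i(b_i-a_i)\ge d_1-d_2$. Let $\bar b$ minimize $\Phi$ over the nonempty set $\{b\in\mathcal A_2:b\ge a\}$. This is a linear program. By duality there is $\lambda\ge0$ such that

$$\Phi(\bar b)-\Phi(a)=\lambda(d_1-d_2)+\min_{a\le b\le\mathbf1}\sum_i\int_{a_i}^{b_i}(\varphi-\lambda w_i).$$

Since $\varphi$ is nondecreasing, this says

$$\Phi(\bar b)-\Phi(a)=\lambda(d_1-d_2)-\sum_i\int_{a_i}^1(\lambda w_i-\varphi)^+.\tag{7}$$

Let $\Phi'$ be the two-slope function with slopes

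$$s_1'=\min(s_1,\lambda w_{p+1}),\qquad s_2'=\min(s_2,\lambda w_p),$$

and let $\varphi'$ denote its step function. These slopes are correctly ordered, and $\Phi'(a)\le\Phi(a)\le F(a)$. The shape of $a$ gives two facts.

- If $t<a_i$, then $\varphi'(t)\le\lambda w_i$. Indeed, $i\le p+1$ when $t<\beta$, and $i\le p$ when $t\ge\beta$.
- If $t>a_i$, then $(\lambda w_i-\varphi'(t))^+=(\lambda w_i-\varphi(t))^+$. Indeed, $i\ge p+1$, so both caps are at least $\lambda w_i$.

Consequently every $b\in\mathcal A_2$ satisfies

$$\begin{aligned}\Phi'(b)-\Phi'(a)&\ge\lambda(d_1-d_2)+\sum_i\int_{a_i}^{b_i}(\varphi'-\lambda w_i)\\&\ge\Phi(\bar b)-\Phi(a)\ \ge\ F(\bar b)-F(a).\end{aligned}$$

The second inequality uses the two facts and (7). The third uses (6). Since $\bar b\in\mathcal A_2$, the lemma follows. ∎

To finish the converse, put $(u,v)=Q(\Phi')$ and $c=F(a)-\Phi'(a)\ge0$. Lemmas 5 and 6 give

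$$0\le r_1\le u-c,\qquad r_2\le v+c.$$

By Lemma 3, $(r_1,r_2)\in\mathcal R$. ∎

## 5. Achievability

### 5.1 A tail bound for polynomial matrices

Write $H(z)=\sum_lH_lz^l$. Let $\Delta_k$ be the largest squared modulus of a coefficient of a $k\times k$ minor of $H(z)$, and let $\Delta_0=1$. Define

$$g(\gamma)=\max_{0\le k\le m}\big[k(1-\gamma)+\log_\rho\Delta_k\big],\qquad0\le\gamma\le1.$$

This function is nonnegative, convex and piecewise linear, with slopes in $\{0,-1,\dots,-m\}$. So there is a unique $b=b(H,\rho)$ with $1\ge b_1\ge\dots\ge b_m\ge0$ such that

$$g(\gamma)=g(1)+\sum_i(b_i-\gamma)^+.\tag{8}$$

**Lemma 7.** For every $d>0$, we have $\Pr\big(D(b(H,\rho))>d\big)\le\rho^{-d+o(1)}$.

We use the following result of Demailly and Kollár [10, Main Theorem 0.2(3)]. For a holomorphic function $f$ on $\mathbb C^N$, let $c_0(f)$ be the supremum of those $s\ge0$ for which $|f|^{-2s}$ is integrable near $0$. Then **$c_0$ is lower semicontinuous under locally uniform convergence.**

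The proof below multiplies minors along diagonals to obtain a squarefree initial monomial. This device is familiar from Frobenius splitting [11]. Initial terms of coefficients of polynomial minors are studied in [12].

*Proof.* Transposing if necessary, take $H(z)$ to be $n\times m$. Stack its coefficients in a $q\times m$ matrix $(x_{jc})$, so that row $j=ln+\sigma$ is row $\sigma$ of $H_l$. Denote these indices by $l(j)$ and $\sigma(j)$.

Consider a diagonal $j-c=\delta$. It occupies an interval $C_\delta$ of $k\le m$ columns. Since $k\le n$, the indices $\sigma(c+\delta)$, $c\in C_\delta$, are distinct. Take the minor of $H(z)$ with these rows and with columns $C_\delta$. Let $f_\delta$ be its coefficient of $z^\ell$, where $\ell=\sum_{c\in C_\delta}l(c+\delta)$.

Every monomial $\prod_{c\in C_\delta}x_{j_cc}$ of $f_\delta$ has the same values of $\sum l(j_c)$ and $\sum\sigma(j_c)$. So it satisfies $\sum_c(j_c-c)=k\delta$, and hence

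$$\sum_c(j_c-c)^2\ge k\delta^2.$$

Equality holds only for the diagonal monomial $\prod_cx_{c+\delta,c}$, whose coefficient is $\pm1$.

Give $x_{jc}$ the weight $(j-c)^2$, and put $f=\prod_\delta f_\delta$. The diagonals partition the matrix. So $f$ has a unique term of least weight, namely $\pm\prod_{j,c}x_{jc}$. If $\omega$ is this weight, then

$$\tau^{-\omega}f\big((\tau^{(j-c)^2}x_{jc})_{j,c}\big)\longrightarrow\pm\prod_{j,c}x_{jc}\qquad(\tau\downarrow0),$$

locally uniformly. The limit has $c_0=1$, and invertible rescaling does not change $c_0$. Semicontinuity gives $c_0(f)\ge1$.

Fix $0<s<1$. Since $f$ is homogeneous, the integral of $|f|^{-2s}$ over a ball centred at $0$ is finite and grows polynomially with the radius. The quantity $\Theta=\max_k\Delta_k=\rho^{g(1)}$ is independent of $\rho$ and grows polynomially in $\|H\|$. Our bound on the density of $H$ therefore gives

$$\mathbb E\big[(\Theta^{w_1}|f|^{-2})^s\big]<\infty.\tag{9}$$

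By the definition of $g$ and by (8),

$$\log_\rho\Delta_k\le g(b_k)-k(1-b_k)=g(1)-\sum_{i\le k}(1-b_i).$$

A diagonal of length $k$ has $|f_\delta|^2\le\Delta_k$, and exactly $w_i$ diagonals have length at least $i$. Multiplying over all diagonals yields

$$|f|^2\le\Theta^{w_1}\rho^{-D(b)}.$$

By (9) and Markov's inequality, $\Pr(D(b)>d)\le C_s\rho^{-sd}$. This holds for every $s<1$. ∎

### 5.2 The code

Fix $T$ and $(r_1,r_2)\in\mathcal R$. By Lemma 3, choose $\Phi$ with $(r_1,r_2)\le Q(\Phi)$. Use three frames, with time fractions and power offsets

$$(\pi_1,\pi_2,\pi_3)=(s_1,\ s_2-s_1,\ 1-s_2),\qquad(\gamma_1,\gamma_2,\gamma_3)=(0,\beta,1).$$

Then

$$\Phi(b)=\sum_{j,i}\pi_j(b_i-\gamma_j)^+,\qquad|b|-\Phi(b)=\sum_{j,i}\pi_j\min(b_i,\gamma_j).$$

We claim that

$$|b|-\Phi(b)\ge r_1\ \text{ on }\mathcal A_1,\qquad\Phi(b)\ge r_2\ \text{ on }\mathcal A_2.\tag{10}$$

The second statement holds by the choice of $\Phi$. For the first, it suffices to show that $a$ minimizes $\sum_i\min(b_i,\gamma)$ over $\mathcal A_1$ for each $\gamma\in\{0,\beta,1\}$.

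The cases $\gamma=0,1$ are clear. For $\gamma=\beta$, suppose that $k$ coordinates of $b\in\mathcal A_1$ are at least $\beta$. If $k\ge p+1$, the sum is at least $(p+1)\beta$, its value at $a$. If $k\le p$, the other coordinates add up to at least $p+\beta-k$. The sum is then at least $k\beta+p+\beta-k\ge(p+1)\beta$. This proves (10).

Frame $j$ has length $\lfloor\pi_jT\rfloor$. It consists of a cyclic prefix of length $\nu$ and $J_j=\lfloor\pi_jT\rfloor-\nu$ OFDM tones. If $J_j\le m\nu$, leave the frame silent. The channel matrices on its tones are $H(\zeta)$, where $\zeta$ runs over the $J_j$th roots of unity.

Stacking the tones of all frames, we transmit so that

$$Y=K\big(X_1(W_1)+SX_2(W_2)\big)+Z.$$

Here $K$ is block diagonal with blocks $\sqrt\rho\,H(\zeta)$, and the diagonal matrix $S$ equals $\rho^{-\gamma_j/2}$ on frame $j$. Each codeword spans all the frames. Take

$$|\mathcal W_k|=\lceil\rho^{Tr_k-C_0}\rceil.$$

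Draw all codewords independently and uniformly from a ball centred at $0$. Its radius is at most $1$, independent of $\rho$, and small enough that every transmitted block meets the power constraint.

### 5.3 Two determinant estimates

Below, constants may depend on $T$ and the frame lengths, but all estimates are uniform in $H$. Put

$$\Xi_\zeta(\gamma)=\det\big(I+\rho^{1-\gamma}H(\zeta)H(\zeta)^*\big).$$

By the Cauchy–Binet formula, $\Xi_\zeta(\gamma)$ is the sum over $k$ of $\rho^{k(1-\gamma)}$ times the squared moduli of the $k\times k$ minors of $H(\zeta)$. Thus on every tone,

$$1\le\Xi_\zeta(\gamma)\le C\rho^{g(\gamma)},\qquad\Xi_\zeta(\gamma)\le\Xi_\zeta(0).$$

For a lower bound we apply the Vandermonde argument of [5] to minors. A minor has degree at most $m\nu$. Its coefficients are therefore fixed linear combinations of its values at any $m\nu+1$ tones of a frame. Apply this to a minor attaining the maximum in $g(\gamma)$. It follows that, for each $\gamma$,

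$$\Xi_\zeta(\gamma)\ge c\rho^{g(\gamma)}$$

on all but at most $m\nu$ tones of each frame. In frame $j$ this leaves at least $(\pi_jT-\mu)^+$ tones, where $\mu=1+(m+1)\nu$.

Multiply these estimates over the tones and use (8). With $b=b(H,\rho)$, we obtain

$$\log_\rho\det(I+KS^2K^*)\ge T\Phi(b)-3m\mu-o(1),\tag{11}$$

$$\log_\rho\frac{\det(I+KK^*)}{\det(I+KS^2K^*)}\ge T\big(|b|-\Phi(b)\big)-3m\mu-o(1).\tag{12}$$

For (12), use the lower bound on $\Xi_\zeta(0)$, the upper bound on $\Xi_\zeta(\gamma_j)$, and the identity $g(0)-g(\gamma)=\sum_i\min(b_i,\gamma)$. Each exceptional tone contributes a factor of at least $1$.

### 5.4 Error probability

Let $x$ be a fixed point of the codeword ball, and let $X'$ be uniform in that ball. For any matrix $\Gamma$,

$$\Pr\big(\|\Gamma(X'-x)\|\le2\log\rho\big)\le\frac{\rho^{o(1)}}{\det(I+\Gamma\Gamma^*)}.\tag{13}$$

Indeed, on this event $v=X'-x$ lies in the ellipsoid $v^*(I+\Gamma^*\Gamma)v\le4+4\log^2\rho$. Comparing volumes gives (13).

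Put $B=(I+KS^2K^*)^{-1/2}$, so that $\|B\|\le1$ and $\|BKS\|\le1$. Decode $W_1$ by minimizing $\|B(Y-KX_1(w))\|$ over $w$. Subtract the decoded signal, and decode $W_2$ by minimum distance.

Outside an event whose probability decays faster than every power of $\rho$, we have $1+\|Z\|\le\log\rho$. An error in the first stage then requires a wrong codeword to satisfy the event in (13) with $\Gamma=BK$. For this matrix,

$$\det(I+BKK^*B)\ge\frac{\det(I+KK^*)}{\det(I+KS^2K^*)}.$$

If the first stage is correct, an error in the second requires the event in (13) with $\Gamma=KS$.

Now combine (10)–(13) with the union bound. Whenever $b(H,\rho)\in\mathcal A_k$, the probability that such a wrong codeword exists at stage $k$ is at most

$$\rho^{Tr_k-C_0}\,\rho^{-Tr_k+3m\mu+o(1)}=\rho^{-mq+o(1)}.$$

By Lemma 7, $b(H,\rho)\notin\mathcal A_k$ has probability at most $\rho^{-d_k+o(1)}$. Since $d_2\le d_1\le mq$, the ensemble error probability of $W_k$ is at most $\rho^{-d_k+o(1)}$, including errors propagated from the first stage.

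By Markov's inequality, some codebook has both error probabilities at most three times their ensemble averages. This proves the fixed-length statement. Letting $T$ tend to infinity sufficiently slowly with $\rho$ achieves $(r_1,r_2)$ itself. Theorem 1 is proved. ∎

## 6. Proof of Corollary 2

**1.** Here $p=0$ and $\beta=R_1$, so $P_\theta=((1-\theta)R_1,\ R_2-(1-\theta)R_1)$.

**2.** Here $\beta=0$, so every $P_\theta$ equals $(0,R_2)$.

**3.** If $p\ge1$, then $(p+1)\beta<R_1$. So $(R_1,0)$ is the only point of $\mathcal R$ with first coordinate $R_1$. If $p=0$, the largest possible $r_2$ is $\Lambda(0)$. In that minimization we may assume $b_i=\beta+(1-\beta)c_i$ with $c\in[0,1]^m$. Hence

$$\Lambda(0)=(1-\beta)\min\{|c|:(1-\beta)D(c)\le d_2\},$$

which gives the stated condition.

**4.** The face $r_1+r_2=R_2$ is the convex hull of the points $P_\theta$ lying on it. The case $\beta=0$ is immediate, so assume $\beta>0$.

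For $\theta<1$, the point $P_\theta$ lies on this face exactly when both inequalities in (1) are equalities for the slopes $(\theta,1)$. The second is an equality exactly when $R_2\le p+1$. In that case the highest knapsack price paid by $b[R_2]$ is $1/w_{p+1}$. So $b[R_2]$ is a minimizer exactly when no unused piece is cheaper. This means that $p=m-1$ or $\theta/w_{p+2}\ge1/w_{p+1}$, which is the condition $\theta\ge\theta_0$.

**5.** Successive refinement means $r_1=R_1$ and $r_1+r_2=R_2$. Part 3 forces $p=0$. Part 4 then gives $r_1\le(1-w_2/w_1)R_1<R_1$, a contradiction. ∎

**Scope.** Theorem 1 settles the two-message problem posed in [5]. It does not determine the region for three or more messages when $m\ge2$, and the finite-length constant $C_0$ is not claimed to be optimal.

## References

[1] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory* 49 (2003), 1073–1096.

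[2] L. Grokop and D. N. C. Tse, "Diversity–multiplexing tradeoff in ISI channels," *IEEE Trans. Inf. Theory* 55 (2009).

[3] A. Medles and D. T. M. Slock, "Optimal diversity vs multiplexing tradeoff for frequency selective MIMO channels," *Proc. IEEE ISIT*, 2005.

[4] S. N. Diggavi and D. N. C. Tse, "Fundamental limits of diversity-embedded codes over fading channels," *Proc. IEEE ISIT*, 2005.

[5] S. Dusad and S. N. Diggavi, "On successive refinement of diversity for fading ISI channels," arXiv:0912.4556.

[6] S. N. Diggavi and D. N. C. Tse, "On opportunistic codes and broadcast codes with degraded message sets," *Proc. IEEE ITW*, 2006, 227–231.

[7] K. Bhattad, K. R. Narayanan and G. Caire, "On the distortion SNR exponent of some layered transmission schemes," arXiv:cs/0703035.

[8] Y. Zhu and D. Guo, "The degrees of freedom of MIMO interference channels without state information at transmitters," arXiv:1008.5196.

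[9] A. Gholami Davoodi and S. A. Jafar, "Sum-set inequalities from aligned image sets: instruments for robust GDoF bounds," arXiv:1703.01168.

[10] J.-P. Demailly and J. Kollár, "Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds," *Ann. Sci. École Norm. Sup.* 34 (2001); arXiv:math/9910118.

[11] A. Knutson, "Frobenius splitting, point-counting, and degeneration," arXiv:0911.4941.

[12] F. Sottile and B. Sturmfels, "A sagbi basis for the quantum Grassmannian," *J. Pure Appl. Algebra* 158 (2001).
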